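# Markov composition structures come from subordinators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin and Pitman showed that regenerative composition structures are generated by subordinators. They extended this to Markov compositions whose transition matrix does not depend on the sample size. We remove that assumption. If every member of a composition structure is a Markov chain, with no relation assumed between the transition matrices, then the structure or its mirror image is generated by a delayed subordinator. It suffices to assume the Markov property at infinitely many pairs of consecutive sample sizes, or on a set of sizes with divergent reciprocal sum. Infinitely many sizes alone do not suffice: structures with that property are dense among all composition structures. We also determine the structures that have a representation in both directions.

## 1. Background and results

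A composition $\lambda=(\lambda_1,\dots,\lambda_k)\models n$ is a sequence of positive integers with sum $|\lambda|=n$. Put $s_t=\lambda_1+\dots+\lambda_t$ and call $s_1,\dots,s_{k-1}$ the *cuts* of $\lambda$. We write $\lambda\mu$ for concatenation, $\binom n\lambda$ for the multinomial coefficient, and $[x]_m=x(x+1)\cdots(x+m-1)$.

View a composition as balls in a row of boxes. A *composition structure* is a sequence of random compositions $C_n\models n$ such that deleting a uniformly chosen ball from $C_{n+1}$, and any resulting empty box, gives the law of $C_n$. Put $p(\lambda)=\mathbb P(C_{|\lambda|}=\lambda)$.

Let $\mathcal K$ be the compact space of closed subsets of $[0,1]$ containing $0$ and $1$, with the Hausdorff metric. The components of $[0,1]\setminus R$ are the *gaps* of $R\in\mathcal K$. A set $R$ *generates* a composition structure as follows. Sample independent uniform points, group those in the same gap, make those in $R$ singletons, and list the group sizes from left to right. Denote the resulting probabilities by $p_R(\lambda)$. We use Gnedin's theorem [3], also presented in [4, §2].

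**Theorem A.** *The functions $R\mapsto p_R(\lambda)$ are continuous. Every composition structure has the form $p(\lambda)=\mathbb E\,p_R(\lambda)$ for a random $R\in\mathcal K$, whose law is unique.*

### Previous results

Let $(S_t)$ be a nonzero subordinator, which may jump to $\infty$. Write its Laplace exponent as
$$\Phi(s)=\mathtt d\,s+\int_{(0,1]}\bigl(1-(1-x)^s\bigr)\,\nu(dx)\quad(s>0),\qquad \Phi(0)=0.$$
Let $\widetilde R$ be the closure of $\{1-e^{-S_t}:t\ge0\}$. For $m\ge1$ and $j\ge0$ put
$$w(m,j)=\int x^m(1-x)^j\,\nu(dx)+\mathtt d\,1(m=1),\qquad q(n:m)=\binom nm\frac{w(m,n-m)}{\Phi(n)}.$$

A composition structure is *regenerative* if, given that the first part of $C_n$ is $m$, the remainder is distributed as $C_{n-m}$. The main theorem of Gnedin and Pitman [5, Theorem 5.2] is the following.

**Theorem B.** *The regenerative composition structures are exactly those generated by the sets $\widetilde R$. They satisfy $p(\lambda)=\prod_t q(n-s_{t-1}:\lambda_t)$, and they determine $\Phi$ up to a positive factor.*

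Call a structure *forward* if it is generated by
$$\{0\}\cup\bigl(Y+(1-Y)\widetilde R\bigr),$$
where $Y\in[0,1]$ is independent of $\widetilde R$. This corresponds to a delayed subordinator. Conditioning on the number of sample points below $Y$ gives
$$p(\lambda)=q_*(n:\lambda_1)\prod_{t\ge2}q(n-s_{t-1}:\lambda_t),\tag{1}$$
where
$$q_*(n:m)=\binom nm\mathbb E\bigl[Y^m(1-Y)^{n-m}\bigr]+\mathbb E\bigl[(1-Y)^n\bigr]\,q(n:m).$$
Call a structure *backward* if its mirror image, obtained by reversing the order of the parts, is forward.

The strongest extension of Theorem B in this direction that I know is [6, Theorem 9]; see also [4, §5.1]. It says that a composition structure of the form (1), for some stochastic matrices $q_*$ and $q$, is forward. (That paper reads the parts from right to left.) It assumes that a single matrix $q$ serves for all $n$, in a direction fixed in advance.

### New results

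**Definition.** A single random composition $C_n$ is *Markov* if, for every $i$, given that $i$ is a cut, the compositions to the left and right of this cut are independent.

Equivalently,
$$\mathbb P(C_n=\lambda)=\prod_t K_n(s_{t-1},s_t)\tag{2}$$
for some nonnegative matrix $K_n$. Indeed, (2) factorises at each cut. Conversely, independence at cuts makes the law of the next partial sum, given the past, a function of the current partial sum. No relation between the matrices $K_n$ for different $n$ is assumed.

**Theorem 1 (representation).** *Let $(C_n)$ be a composition structure and let $\mathcal M=\{n: C_n\text{ is Markov}\}$. The following are equivalent.*

*(a) $\mathcal M$ contains every positive integer.*

*(b) $\mathcal M$ contains infinitely many pairs $\{n,n+1\}$.*

*(c) $\sum_{n\in\mathcal M}1/n=\infty$.*

*(d) The structure is forward or backward.*

Thus the homogeneity assumed in [6] holds automatically in one of the two directions. The pairs in (b) may be arbitrarily sparse. By (c), it is also enough to know the Markov property for prime $n$.

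Next we determine when the direction is ambiguous. Call a structure *nondegenerate* if $p(1,1,1)>0$. In a degenerate structure, $R$ has at most one point in $(0,1)$. Hence $R=\{0,Y,1\}$, which is both forward and backward, with $\widetilde R=\{0,1\}$.

For $0<\alpha<1$ let $Z_\alpha$ be the zero set of a Bessel bridge of dimension $2-2\alpha$, and put $Z_1=[0,1]$. For $a,b\ge0$ let $(X_1,X_2,X_3)$ be an independent Dirichlet$(a,\alpha,b)$ vector, where a zero parameter gives a zero coordinate. Define
$$R_{\alpha,a,b}=\{0,1\}\cup(X_1+X_2Z_\alpha).$$

**Theorem 2 (uniqueness).** *A nondegenerate forward structure determines $\Phi$ up to a positive factor. It is also backward if and only if it is generated by the set that equals $R_{\alpha,a,b}$ with probability $\tau$ and $\{0,1\}$ otherwise, for some $\alpha,\tau\in(0,1]$ and $a,b\ge0$. These four parameters are unique.*

Reflection interchanges $a$ and $b$. So the nondegenerate reversible structures with every $C_n$ Markov are exactly those with $a=b$. This extends the classification of reversible regenerative structures [5, Theorem 10.1], where $a=b=0$ and $\tau=1$.

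Finally, (b) and (c) cannot be replaced by "$\mathcal M$ is infinite".

**Theorem 3 (infinitely many sizes do not suffice).** *Fix any composition structure $(C_n)$, an integer $n_0$, a number $\varepsilon>0$, and an infinite set $\mathcal N$ of positive integers. There is a composition structure $(C_n')$ such that $C'_{n_0}$ is within $\varepsilon$ of $C_{n_0}$ in total variation and $C'_n$ is Markov for infinitely many $n\in\mathcal N$.*

For example, the set $\{0,\frac13,\frac23,1\}$ gives $p(1,1,1,1)p(2,2)\ne p(1,1,2)p(2,1,1)$, and this inequality survives small perturbations. Hence some structures have $\mathcal M$ infinite and $4\notin\mathcal M$.

The proofs use Theorems A and B, the Bessel bridge formula (11) below, and Müntz's theorem in the following dual form.

**(M)** *A finite signed measure on $(0,1]$ is zero if its $k$th moment vanishes for all $k$ in a set of positive integers with divergent reciprocal sum.*

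A Müntz condition also appears in a different rigidity problem for exchangeable sequences in [7].

## 2. Decomposition at a tagged gap

In Sections 2–4 the structure is nondegenerate. Then $R$ has two points in $(0,1)$ with positive probability. Consequently any one or two prescribed cuts occur in $C_n$ with positive probability.

Put $M_\lambda(R)=p_R(\lambda)/\binom{|\lambda|}\lambda$, with $M_\varnothing=1$, and let $\phi(\lambda)=\mathbb E M_\lambda(R)$. This is the probability of any one particular labelled ordered partition with block sizes $\lambda$.

Let $U$ be uniform on $[0,1]$ and independent of $R$. Set
$$G=\max(R\cap[0,U]),\qquad D=\min(R\cap[U,1]),\qquad \rho=G/D.$$
Here $D>0$ almost surely and $\mathbb P(D<1)>0$. Let $A$ and $B$ be $R\cap[0,G]$ and $R\cap[D,1]$, each rescaled increasingly and affinely to $[0,1]$. If the interval has length zero, take the rescaled set to be $\{0,1\}$.

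Take $U$ to be a specified sample point of a distinguished block of size $m$. The other $m-1$ points of that block must fall in $(G,D)$. Earlier blocks must fall to the left of $G$, and later blocks to the right of $D$. Thus, for possibly empty $\lambda$ and $\mu$,
$$\phi(\lambda,m,\mu)=\mathbb E\bigl[G^{|\lambda|}M_\lambda(A)\,(D-G)^{m-1}\,(1-D)^{|\mu|}M_\mu(B)\bigr].\tag{3}$$
With $0^0=1$, this includes the case $U\in R$.

For nonempty $\lambda=(\lambda',m)$ put $L_\lambda=\rho^{|\lambda'|}(1-\rho)^{m-1}M_{\lambda'}(A)$. For $\lambda\models i$ and $\mu\models j$ with $i,j\ge1$, formula (3) becomes
$$\phi(\lambda\mu)=\mathbb E\bigl[D^{i-1}(1-D)^j\,L_\lambda\,M_\mu(B)\bigr].\tag{4}$$

Define spaces of bounded random variables
$$\mathcal A_i=\operatorname{span}\{L_\lambda:\lambda\models i\},\qquad \mathcal B_j=\operatorname{span}\{M_\mu(B):\mu\models j\}.$$
Both $\mathcal A_1$ and $\mathcal B_1$ consist of the constants. Adding a sample point expresses $M_\mu$ as a sum of functions $M_{\mu'}$ with $|\mu'|=|\mu|+1$, so $\mathcal B_j\subset\mathcal B_{j+1}$. Writing $L_\lambda=(1-\rho)L_\lambda+\rho L_\lambda$ and using the same expansion in the second term gives $\mathcal A_i\subset\mathcal A_{i+1}$. Also
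$$\rho^r=\sum_{\lambda'\models r}\binom r{\lambda'}L_{(\lambda',1)}\in\mathcal A_{r+1}.$$

For $i,j\ge1$ let $\mathbb P_{i,j}$ be the probability with density proportional to $D^{i-1}(1-D)^j$, and write $\mathbb E_{i,j}$ for its expectation. Multiplying the density by $(D+(1-D))^{n-i-j}$ shows that, for $n\ge i+j$,
$$\mathbb P_{i,j}\text{ is a mixture of the }\mathbb P_{i',j'}\text{ with } i'\ge i,\ j'\ge j,\ i'+j'=n.\tag{5}$$
All the mixture weights are positive.

**Lemma 4.** *Suppose $C_{i+j}$ is Markov. Then*
$$\mathbb E_{i,j}[FH]=\mathbb E_{i,j}F\cdot\mathbb E_{i,j}H\qquad(F\in\mathcal A_i,\ H\in\mathcal B_j).\tag{6}$$
*Given a cut at $i$, the right composition has law $\binom j\mu\mathbb E_{i,j}M_\mu(B)$, and the left composition has law proportional to $\binom i\lambda\mathbb E_{i,j}L_\lambda$.*

*Proof.* The matrix $(\phi(\lambda\mu))_{\lambda\models i,\,\mu\models j}$ has rank one. By (4), so does the bilinear form $\mathbb E_{i,j}[FH]$ on $\mathcal A_i\times\mathcal B_j$. Both spaces contain $1$, which gives (6). The remaining claims follow from (4), (6) and $\sum_\mu\binom j\mu M_\mu=1$. ∎

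The next lemma is essentially [6, Theorem 9]. We prove it in the form we need.

**Lemma 5.** *Suppose that $\phi(\lambda\mu)=\xi(\lambda,|\mu|)\,\psi(\mu)$ for all nonempty $\lambda,\mu$ and some functions $\xi,\psi$. Then the structure is forward.*

*Proof.* Multiply by $\binom j\mu$ and sum over $\mu\models j$. By (4),
$$\mathbb E[D^{i-1}(1-D)^jL_\lambda]=\xi(\lambda,j)\sum_{\mu\models j}\binom j\mu\psi(\mu).$$
The left side is positive for $\lambda=(1)$. So the last sum is nonzero, and we may normalise it to be $1$ for each $j$. Then, for all $i$ and all $F\in\mathcal A_i$,
$$\mathbb E\bigl[D^{i-1}(1-D)^jF\,(M_\mu(B)-\psi(\mu))\bigr]=0.$$
Taking $F=\rho^r$ with $r<i$ makes $D^{i-1}F$ an arbitrary monomial in $G$ and $D$. Hence $\mathbb E[M_\mu(B)\mid G,D]=\psi(\mu)$ on $\{D<1\}$. By Theorem A, on this event the conditional law of $B$ given $(G,D)$ is a fixed law. It generates the structure with labelled probabilities $\psi$.

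For $\mu\models j$, splitting $(1,m,\mu)$ in two ways gives
$$\xi((1),m+j)\,\psi(m,\mu)=\xi((1,m),j)\,\psi(\mu).$$
The first factor on the left is positive, so the structure $\psi$ is regenerative. By Theorems A and B, the fixed law is that of some $\widetilde R$.

Given $(R,G,D)$, the point $U$ is uniform on $[G,D]$, and equals $G$ if $G=D$. So $U$ and $B$ are conditionally independent given $(G,D)$. Taking $\widetilde R$ independent of $(R,U)$, we obtain
$$\bigl(U,\ \{0\}\cup(R\cap[D,1])\bigr)\overset d=\bigl(U,\ \{0\}\cup(D+(1-D)\widetilde R)\bigr).$$
Condition on $U<\varepsilon$, which amounts to replacing $U$ by $\varepsilon U$. As $\varepsilon\downarrow0$, the set on the left tends to $R$, and $D$ tends to $Y=\inf(R\setminus\{0\})$. Therefore $R\overset d=\{0\}\cup(Y+(1-Y)\widetilde R)$, with $Y$ independent of $\widetilde R$. ∎

## 3. Proof of Theorem 1

The Markov property is invariant under reflection, so (1) shows that (d) implies (a). Clearly (a) implies (b) and (c). Degenerate structures satisfy (d), so it remains to derive (d) from (b) or (c) in the nondegenerate case.

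Let $\sigma$ be the law of $D$ given $D<1$. For a bounded variable $F$ write $\bar F(x)=\mathbb E[F\mid D=x]$. Consider two properties.

- **(L)** $\bar F$ is $\sigma$-almost surely constant for every $F\in\bigcup_i\mathcal A_i$.
- **(R)** $\bar H$ is $\sigma$-almost surely constant for every $H\in\bigcup_j\mathcal B_j$.

### Step 1. If $\mathcal M$ is infinite, either property implies (d)

Assume (R), and fix $\lambda\models i$ and $\mu\models j$. Choose the constant $c_\mu$ so that $H=M_\mu(B)-c_\mu$ has $\bar H=0$ $\sigma$-almost surely.

Take $n\in\mathcal M$ with $n\ge i+j$. By (6), $\mathbb E_{i',j'}[L_\lambda H]=0$ for every pair $(i',j')$ in (5). Hence $\mathbb E_{i,j}[L_\lambda H]=0$, that is,
$$\phi(\lambda\mu)=\mathbb E[D^{i-1}(1-D)^jL_\lambda]\;c_\mu.$$
By Lemma 5 the structure is forward.

Under (L), the same argument gives
$$\phi(\lambda\mu)=c_\lambda\,\mathbb E[D^{i-1}(1-D)^jM_\mu(B)].$$
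Lemma 5 then applies to the mirror image.

### Step 2. Condition (c) implies (L) or (R)

Take $F\in\mathcal A_r$ and $H\in\mathcal B_r$. Subtract constants so that $\int\bar F\,d\sigma=\int\bar H\,d\sigma=0$. Define the symmetric function
$$\Delta(x,y)=\overline{FH}(x)+\overline{FH}(y)-\bar F(x)\bar H(y)-\bar F(y)\bar H(x).$$
For $i,j\ge r$ with $i+j\in\mathcal M$, equation (6) says that
$$\iint(xy)^{i-1}\bigl((1-x)(1-y)\bigr)^j\,\Delta(x,y)\,\sigma(dx)\sigma(dy)=0.\tag{7}$$
Fix $i\ge r$ and apply (M) in the variable $(1-x)(1-y)$. This gives (7) for every $j\ge0$.

The polynomials $xy$ and $(1-x)(1-y)$ generate the algebra of symmetric polynomials in $x,y$. Thus the signed measure $(xy)^{r-1}\Delta\,(\sigma\otimes\sigma)$ annihilates all symmetric polynomials. Being symmetric, it annihilates all polynomials. Since $\sigma$ is carried by $(0,1)$, it follows that $\Delta=0$ almost everywhere.

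Multiply $\Delta=0$ by $\bar F(x)\bar H(y)$ and integrate. The two $\overline{FH}$ terms vanish because of the centring. In $L^2(\sigma)$ we are left with
$$\|\bar F\|_2^2\,\|\bar H\|_2^2+\langle\bar F,\bar H\rangle^2=0.$$
So $\bar F=0$ or $\bar H=0$.

If both (L) and (R) failed, we could choose $F$ and $H$ with $\bar F$ and $\bar H$ both nonconstant. Since the spaces are nested, a common $r$ would serve for both, a contradiction.

### Step 3. Condition (b) implies (R) for the structure or its mirror image

Suppose $n,n+1\in\mathcal M$ and $i+j=n$. By (5),
$$\mathbb P_{i,j}=\theta\,\mathbb P_{i+1,j}+(1-\theta)\,\mathbb P_{i,j+1}\quad\text{for some }0<\theta<1.\tag{8}$$
Any $F\in\mathcal A_i$ and $H\in\mathcal B_j$ are uncorrelated under all three measures. The covariance formula for a mixture gives
$$(\mathbb E_{i+1,j}F-\mathbb E_{i,j+1}F)\,(\mathbb E_{i+1,j}H-\mathbb E_{i,j+1}H)=0.$$
So the three expectations agree on all of $\mathcal A_i$, or they agree on all of $\mathcal B_j$.

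Let $T_{n,j}$ be the law of the part of $C_n$ to the right of $n-j$, given a cut there. By Lemma 4, the second alternative gives $T_{n,j}=T_{n+1,j}$. The first gives the corresponding equality, with $i$ in place of $j$, for the mirror image.

The equality $T_{n,j}=T_{n+1,j}$ passes to every $j'<j$. To see this, condition on a further cut that leaves $j'$ balls to its right. This event has positive probability. By the Markov property at that cut, the two laws of the composition to its right are $T_{n,j'}$ and $T_{n+1,j'}$.

Apply this with $i=\lfloor n/2\rfloor$. One of the two alternatives occurs infinitely often. After replacing the structure by its mirror image if necessary, there are therefore infinitely many $n$ such that
$$n,n+1\in\mathcal M\qquad\text{and}\qquad T_{n,j}=T_{n+1,j}\ \text{ for all }j\le n/2.$$

Fix $H\in\mathcal B_r$ and take such an $n>2r$. For $r\le j\le n/2$, Lemma 4 gives $\mathbb E_{n-j,j}H=\mathbb E_{n+1-j,j}H$. By (8), both equal $\mathbb E_{n-j,j+1}H$. So $\mathbb E_{n+1-j,j}H$ takes a single value for $r\le j\le n/2+1$.

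By (5), $\mathbb E_{i,r}H$ takes that same value for $n/2\le i\le n+1-r$. In particular,
$$\mathbb E_{i,r}H=\mathbb E_{i+1,r}H\tag{9}$$
for $n/2\le i\le n-r$. The union of these ranges over infinitely many $n$ has divergent reciprocal sum.

Equation (9) is equivalent to
$$\iint(xy)^{i-1}\bigl((1-x)(1-y)\bigr)^r\,\bar H(x)\,(y-x)\,\sigma(dx)\sigma(dy)=0.$$
By (M) in the variable $xy$, it holds for all $i\ge1$. Thus $\mathbb E_{i,r}H$ equals a constant $c$, and
$$\int x^{i-1}(1-x)^r(\bar H(x)-c)\,\sigma(dx)=0\qquad(i\ge1).\tag{10}$$
Hence $\bar H=c$ $\sigma$-almost surely. This proves (R), and Step 1 completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

By (1), in a forward structure the composition following a cut has the regenerative law associated with $\Phi$. Uniqueness of $\Phi$ up to a factor therefore follows from Theorem B. Put
$$v(m,j)=\frac{w(m,j)}{\Phi(j)},\qquad t_j=v(1,j)=\frac{\Phi(j+1)}{\Phi(j)}-1\qquad(j\ge1).$$
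Then $q(j+1:1)=(j+1)t_j/(1+t_j)$. We have $t_j>0$, because $C_{j+2}$ can have cuts at both $1$ and $2$.

### The stated family is forward and backward

Let $f(m)=\alpha[1-\alpha]_{m-1}/m!$, so that $\sum_{m\ge1}f(m)z^m=1-(1-z)^\alpha$. By [9] and [5, §8.4], the set $Z_\alpha$ generates
$$p(\lambda)=\frac{n!}{[\alpha]_n}\prod_tf(\lambda_t).\tag{11}$$
The formula is immediate for $\alpha=1$.

Put $f_a(m)=f(m)+[a]_m/m!$. The numbers of sample points in the three intervals defining $R_{\alpha,a,b}$ have the Dirichlet-multinomial law. Combining this with (11) shows that, for $k\ge2$ parts,
$$p_{\alpha,a,b}(\lambda)=\frac{n!}{[a+\alpha+b]_n}\,f_a(\lambda_1)\,f(\lambda_2)\cdots f(\lambda_{k-1})\,f_b(\lambda_k).\tag{12}$$
Mixing with $\{0,1\}$ multiplies (12) by $\tau$. Lemma 5 applies to this structure and to its mirror image, so it is forward and backward.

The composition $\mu\models j$ following a cut has law proportional to $f(\mu_1)\cdots f(\mu_{l-1})f_b(\mu_l)$. The total weight is the coefficient of $z^j$ in
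$$\bigl((1-z)^{-b}-(1-z)^\alpha\bigr)(1-z)^{-\alpha},$$
which is $[b+\alpha]_j/j!$. So $q(j+1:1)=(j+1)\alpha/(j+b+\alpha)$. With hats denoting quantities for the mirror image, this gives
$$t_j=\frac\alpha{j+b},\qquad \hat t_i=\frac\alpha{i+a}.\tag{13}$$
Thus the structure determines $\alpha,a,b$, and then $\tau$.

### There are no others

Suppose the structure is both forward and backward. By (1) and its mirror image, for $\lambda\models i$ and $\mu\models j$,
$$\phi(\lambda\mu)=c(i,j)\,\chi(\lambda)\,\psi(\mu).\tag{14}$$
Here $\binom{i+j}ic(i,j)>0$ is the probability of a cut at $i$. The functions $\chi$ and $\psi$ are the labelled probabilities of the compositions on the two sides, and satisfy
$$\psi(m,\mu)=\frac{w(m,j)}{\Phi(j+m)}\psi(\mu),\qquad\chi(\lambda,m)=\frac{\hat w(m,i)}{\hat\Phi(i+m)}\chi(\lambda).$$

Choose $\lambda,\mu$ with $\chi(\lambda)\psi(\mu)>0$, and split $(\lambda,m,\mu)$ on either side of $m$. With $g(i,j)=c(i,j)/(\hat\Phi(i)\Phi(j))$, we obtain
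$$g(i,j+m)\,v(m,j)=g(i+m,j)\,\hat v(m,i)\qquad(i,j,m\ge1).\tag{15}$$
Using $m=1$ twice gives $g(i,j+2)\,t_jt_{j+1}=g(i+2,j)\,\hat t_i\hat t_{i+1}$. Comparison with $m=2$ yields
$$\frac{v(2,j)}{t_jt_{j+1}}=\frac{\hat v(2,i)}{\hat t_i\hat t_{i+1}}\qquad(i,j\ge1).$$
Both sides therefore equal a nonnegative constant, which we write as $1/\alpha-1$ with $0<\alpha\le1$.

The identity $w(m,j)=w(m+1,j)+w(m,j+1)$ reads
$$v(m+1,j)=v(m,j)-(1+t_j)\,v(m,j+1).\tag{16}$$
For $m=1$ it gives $1/t_{j+1}-1/t_j=1/\alpha$, and likewise for $\hat t$. Hence (13) holds for some $a,b>-1$.

Induction in (16) now gives $v(m,j)=\alpha[1-\alpha]_{m-1}/[j+b]_m$. Telescoping $w(m,1)=w(m,0)-w(m+1,0)$ gives $\sum_mw(m,1)\le w(1,0)=\Phi(1)$. Therefore
$$\sum_{m\ge1}\frac{\alpha[1-\alpha]_{m-1}}{[1+b]_m}\le1.$$
At $b=0$ the sum is $\sum_m f(m)=1$, and for $-1<b<0$ it is larger. So $b\ge0$, and similarly $a\ge0$.

The sequences (13) determine $\Phi(j)$ and $\hat\Phi(i)$ up to constant factors, and hence determine $\psi$ and $\chi$. By (15) with $m=1$, they also determine the ratios of the numbers $c(i,j)$ with $i+j=n$. So (14) gives $p=\tau_n\,p_{\alpha,a,b}$ on compositions of $n$ with at least two parts, for some $\tau_n>0$.

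Sampling consistency expresses the probability of such a composition through compositions of $n+1$ with at least two parts. Hence $\tau_n=\tau_{n+1}=\tau$. Since $R_{\alpha,a,b}\ne\{0,1\}$ almost surely, the total mass of (12) tends to $1$ as $n\to\infty$. Thus $\tau\le1$, and the structure is the asserted mixture. ∎

## 5. Proof of Theorem 3

We construct the examples by changes of measure from the Brownian bridge. The main step is to produce an exactly Markov law at a large size $N$ without changing a prescribed law at a smaller size.

In this section $\alpha=1/2$, the set $R$ has the law $P$ of $Z_{1/2}$, and $p$ is given by (11). The symbol $\|\cdot\|$ denotes the supremum norm. Since $f(1)=1/2$, $f(m+1)/f(m)\ge1/4$ and $n!\ge[\alpha]_n$,
$$p(\lambda)\ge4^{-|\lambda|}.\tag{17}$$

Realise all the $C_n$ from one sequence of sample points, with $C_0$ empty. For a finite set $J$ of labels, let $C_J$ be the composition formed by the points with those labels. By exchangeability, given $C_k,C_{k+1},\dots$ and $R$, the labelled ordered partition of $\{1,\dots,k\}$ is uniform among those with block sizes $C_k$. In particular, $C_0,C_1,\dots,C_N,R$ is a Markov sequence.

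Let $\mathcal F_k$ be the space of real functions on compositions of $k$, with the inner product of $L^2(p)$. For $u\in\mathcal F_k$ and $n\ge k$, define
$$u^{(n)}(C_n)=\mathbb E[u(C_k)\mid C_n],\qquad u^{(\infty)}(R)=\sum_{\lambda\models k}u(\lambda)p_R(\lambda).$$
The first quantity is the average of $u(C_J)$ over $k$-subsets $J\subset\{1,\dots,n\}$. Disjoint subsets are independent given $R$, so $u^{(n)}(C_n)\to u^{(\infty)}(R)$ in $L^2$.

### 5.1. Inverting conditional expectation

**Lemma 6.** *There are linear maps $\Lambda_N:\mathcal F_N\to C(\mathcal K)$ with the following properties.*

*(i) $\mathbb E[(\Lambda_Nu)(R)\mid C_N]=u(C_N)$ for $u\in\mathcal F_N$.*

*(ii) $\|\Lambda_Nu^{(N)}\|\le(8e)^k\|u\|$ for $u\in\mathcal F_k$ and $k\le N$.*

*(iii) For fixed $k$, uniformly over $u\in\mathcal F_k$ with $\|u\|\le1$, as $N\to\infty$,*
$$\|\Lambda_Nu^{(N)}-u^{(\infty)}\|\to0,\qquad\bigl\|\mathbb E[u^{(\infty)}(R)\mid C_N=\cdot\,]-u^{(N)}\bigr\|\to0.$$

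*Proof.* We use the commutation method for up-down chains. See Fulman [2] and Petrov [8], and for these particular chains [10] and [1, §5.4]. We verify the relation needed here directly.

Identify $\lambda$ with the word $x_{\lambda_1}\cdots x_{\lambda_k}$ in noncommuting variables, and put $x_0=1$. Define derivations by
$$\partial_-x_m=m\,x_{m-1},\qquad\partial_0x_m=(m-\alpha)x_{m+1}+\alpha x_1x_m,$$
and put $\partial_+\lambda=\partial_0\lambda+\alpha\lambda x_1$. Given $C_n=\lambda$, the law of $C_{n-1}$ is $\partial_-\lambda/n$. By (11), a new point joins a block of size $m$ with weight $m-\alpha$, or starts a block in any given position with weight $\alpha$. So the law of $C_{n+1}$ is $\partial_+\lambda/(n+\alpha)$.

Direct calculation gives $[\partial_-,\partial_0]x_m=2m\,x_m$. The commutator of $\partial_-$ with right multiplication by $x_1$ is the identity. Thus $[\partial_-,\partial_+]$ is multiplication by $2n+\alpha$ on compositions of $n$.

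Define $\mathcal E:\mathcal F_n\to\mathcal F_{n+1}$ by $\mathcal Eu=u^{(n+1)}$. Its adjoint $\mathcal E^*$ is conditional expectation given $C_n$. Put $\mathcal E^*=0$ on $\mathcal F_0$, and let $\kappa_n=n(n-1+\alpha)$. Since $\kappa_{n+1}-\kappa_n=2n+\alpha$, the commutation relation becomes
$$\kappa_{n+1}(I-\mathcal E^*\mathcal E)=\kappa_n(I-\mathcal E\mathcal E^*)\quad\text{on }\mathcal F_n.$$

Suppose $h\in\mathcal F_l$ and $\mathcal E^*h=0$. Induction on $n\ge l$ gives
$$\kappa_n(I-\mathcal E\mathcal E^*)h^{(n)}=\kappa_lh^{(n)},\qquad\mathcal E^*h^{(n+1)}=\Bigl(1-\frac{\kappa_l}{\kappa_{n+1}}\Bigr)h^{(n)}.\tag{18}$$
Iterate the second identity and pass to the $L^2$ limit. For $N\ge l$ this gives
$$\mathbb E[h^{(\infty)}(R)\mid C_N]=\gamma_{N,l}\,h^{(N)}(C_N),\tag{19}$$
where
$$\gamma_{N,l}=\prod_{n>N}\frac{(n-l)(n+l-1+\alpha)}{n(n-1+\alpha)}=\frac{N(N-1)\cdots(N-l+1)}{[N+\alpha]_l}.$$
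The last numerator is at least $(N!)^{l/N}\ge(N/e)^l$, and the denominator is at most $(2N)^l$. So $\gamma_{N,l}^{-1}\le(2e)^l$. For fixed $l$ we also have $\gamma_{N,l}\to1$.

Repeated use of $\mathcal F_n=\ker\mathcal E^*\oplus\mathcal E\mathcal F_{n-1}$ writes any $u\in\mathcal F_k$ as
$$u=\sum_{l=0}^kh_l^{(k)},\qquad h_l\in\mathcal F_l,\quad\mathcal E^*h_l=0.$$
By (18), the summands lie in eigenspaces of a self-adjoint operator, with distinct eigenvalues $\kappa_l$. They are therefore unique and orthogonal. By (17),
$$\|h_l^{(k)}\|\le2^k\|h_l^{(k)}\|_2\le2^k\|u\|.$$
The same bound holds for $h_l^{(N)}$ and $h_l^{(\infty)}$, whose values are averages of values of $h_l^{(k)}$.

Define $\Lambda_N$ by this decomposition at level $N$, sending $h_l^{(N)}$ to $\gamma_{N,l}^{-1}h_l^{(\infty)}$. Then (i) follows from (19). For $u\in\mathcal F_k$,
$$\Lambda_Nu^{(N)}=\sum_{l=0}^k\gamma_{N,l}^{-1}h_l^{(\infty)}.$$
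This has norm at most $(k+1)(4e)^k\|u\|$, which gives (ii). The same expansion, together with (19) and $\gamma_{N,l}\to1$, gives (iii). ∎

The bound (ii) does not depend on $N$. This allows us to pass to exponentials.

**Lemma 7.** *For fixed $k$, uniformly for $u$ in a bounded subset of $\mathcal F_k$,*
$$\bigl\|\Lambda_N\exp(u^{(N)})-\exp(u^{(\infty)})\bigr\|\to0.$$

*Proof.* The power $(u^{(N)}(C_N))^r$ is the average of $\prod_{i=1}^ru(C_{J_i})$ over all $r$-tuples of $k$-subsets of $\{1,\dots,N\}$. It is a function of $C_N$, so we may replace each product by its conditional expectation given $C_N$.

Put $k'=\min(rk,N)$. By exchangeability, each tuple can be relabelled to lie in $\{1,\dots,k'\}$ without changing this conditional expectation. Conditioning first on $C_{k'}$ gives
$$(u^{(N)})^r=(v_{N,r})^{(N)},\qquad v_{N,r}\in\mathcal F_{k'},\qquad\|v_{N,r}\|\le\|u\|^r.$$
Moreover, $(v_{N,r})^{(\infty)}(R)$ is the average of the expectations of these products when sampling from $R$. For fixed $r$, the proportion of pairwise disjoint tuples tends to $1$. Hence $(v_{N,r})^{(\infty)}\to(u^{(\infty)})^r$ uniformly.

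Lemma 6(iii) now gives $\Lambda_N[(u^{(N)})^r]\to(u^{(\infty)})^r$ uniformly for each $r$. Lemma 6(ii) bounds the norm of the left side by $((8e)^k\|u\|)^r$ for all $r$ and all $N\ge k$. Divide by $r!$ and sum over $r$, using dominated convergence. ∎

For a probability $Q$ on $\mathcal K$, let $\pi_n(Q)$ be the law of the composition of $n$ that it generates. The set $\mathcal P_n$ of all these laws is the convex hull of the compact set $\{\pi_n(\delta_{R_0}):R_0\in\mathcal K\}$. Interiors below are relative to the affine space of vectors with sum $1$.

**Lemma 8.** *The measure $P$ has full support. If $Q\ge cP$ for some $c>0$, then $\pi_n(Q)$ is interior to $\mathcal P_n$.*

*Proof.* Let $R_0\in\mathcal K$ be finite. Choose $\lambda^N\models N$ so that $\lambda^N/N$ tends to the vector of gap lengths of $R_0$. Then $u^{(N)}(\lambda^N)\to u^{(\infty)}(R_0)$ for every $k$ and every $u\in\mathcal F_k$. By Lemma 6(iii), compactness and Theorem A, the law of $R$ given $C_N=\lambda^N$ converges weakly to $\delta_{R_0}$. So $R_0$ lies in the support of $P$. Finite sets are dense in $\mathcal K$, which proves the first claim.

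For every sufficiently small $u\in\mathcal F_n$ with $\mathbb Eu(C_n)=0$, the measure $Q+(\Lambda_nu)P$ is a probability. By Lemma 6(i), it generates the law $\pi_n(Q)+pu$. These laws fill a neighbourhood of $\pi_n(Q)$. ∎

### 5.2. Adding one Markov level

Call $u\in\mathcal F_k$ *additive* if $u(\lambda)=\sum_t\omega(s_{t-1},s_t)$ for some function $\omega$. For $i+m+j=k$ with $i,j\ge0$ and $m\ge1$, let $u_{i,m,j}$ be the indicator that there is a part $m$ with exactly $i$ balls to its left. These indicators span the additive functions. Counting subsets and using (3), respectively, gives
$$u_{i,m,j}^{(N)}(\lambda)=\binom Nk^{-1}\sum_t\binom{s_{t-1}}i\binom{\lambda_t}m\binom{N-s_t}j,$$
$$u_{i,m,j}^{(\infty)}(R)=\binom k{i,m,j}\,\mathbb E\bigl[G^i(D-G)^{m-1}(1-D)^j\mid R\bigr].$$
We draw two conclusions.

- If $u$ is additive, so is $u^{(N)}$. By (11) and (2), the law proportional to $p\exp(u^{(N)})$ is then Markov.
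- For every polynomial $z$ in two variables, $\mathbb E[z(G,D)\mid R]=u^{(\infty)}(R)$ for some additive $u\in\mathcal F_k$, provided $k>\deg z$.

**Proposition 9.** *Let $\pi$ be interior to $\mathcal P_n$. For every sufficiently large $N$, there is a probability $Q$ on $\mathcal K$ such that $\pi_n(Q)=\pi$, while $\pi_N(Q)$ is Markov and interior to $\mathcal P_N$.*

*Proof.* We approximate all laws near $\pi$ simultaneously, and then remove the error by a fixed point argument.

**Step 1: mixtures of finite sets.** The convex hull of the laws generated by finite sets is dense in $\mathcal P_n$, so it contains the interior of $\mathcal P_n$. Hence $\pi$ is interior to the convex hull of $\pi_n(\delta_{R_1}),\dots,\pi_n(\delta_{R_L})$ for some finite sets $R_l$. This is an open condition. After a small perturbation, we may assume that each $R_l$ meets $(0,1)$ and that no two share a point of $(0,1)$.

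An interior point of this convex hull has a representation with all weights positive, and the affine map from weights to laws has a right inverse. So there is a closed ball $\mathbb B$, with centre $\pi$ and radius $r>0$, on which there are positive affine functions $\theta_l$ satisfying
$$\sum_l\theta_l(y)=1,\qquad\sum_l\theta_l(y)\,\pi_n(\delta_{R_l})=y\qquad(y\in\mathbb B).$$

**Step 2: a change of measure by a sum over gaps.** Let $\mathcal I_l$ be the set of gaps of $R_l$. Let $\eta>0$ be less than one quarter of the least distance between distinct points of $\bigcup_lR_l$. For $I\in\bigcup_l\mathcal I_l$, say that a gap of $R$ *matches* $I$ if both its endpoints are at distance less than $\eta$ from those of $I$. Let $\chi_I(R)$ be the indicator that such a gap exists.

At most one gap of $R$ matches $I$, and its length exceeds $2\eta$. Therefore
$$\chi_I(R)=\mathbb E[z_I(G,D)\mid R],\tag{20}$$
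where the bounded function $z_I(g,d)$ equals $1/(d-g)$ if $(g,d)$ matches $I$, and equals $0$ otherwise.

A gap matches at most one $I$, and gaps matching overlapping intervals would intersect. So the intervals $I$ with $\chi_I(R)=1$ are pairwise disjoint. If their total length is $1$, they form a single family $\mathcal I_l$, because consecutive intervals share an endpoint in $(0,1)$. Otherwise their total length is at most $1-\delta$, for a fixed $\delta>0$.

Let $E_l$ be the event that all intervals of $\mathcal I_l$ are matched. These events are disjoint. Each contains a neighbourhood of $R_l$, so $P(E_l)>0$ by Lemma 8. On $E_l$, the set $R$ is within Hausdorff distance $\eta$ of $R_l$. For $\beta>0$ define
$$W_y=\sum_l\Bigl(\beta+\log\frac{\theta_l(y)}{P(E_l)}\Bigr)\sum_{I\in\mathcal I_l}|I|\,\chi_I.$$
On $E_l$ we have $e^{W_y}=e^\beta\theta_l(y)/P(E_l)$. Outside $\bigcup_lE_l$ we have $W_y\le(1-\delta)\beta+c$, where $c$ does not depend on $\beta$ or $y$.

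As $\beta\to\infty$, the probability proportional to $e^{W_y}P$ therefore converges in total variation, uniformly in $y\in\mathbb B$, to $\sum_l\theta_l(y)P(\cdot\mid E_l)$. Fix $\eta$ small and then $\beta$ large, so that the law this probability generates at level $n$ is within $r/3$ of $y$ for every $y\in\mathbb B$.

**Step 3: polynomial approximation.** Approximate the finitely many functions $z_I$ in $L^1$ of the law of $(G,D)$ by polynomials that are uniformly bounded on $[0,1]^2$. By (20), this approximates $W_y$ in $L^1(P)$, boundedly and uniformly in $y$. We obtain an integer $k$ and additive functions $u_y\in\mathcal F_k$, continuous in $y$, such that the probability proportional to $\exp(u_y^{(\infty)})P$ generates a law at level $n$ within $2r/3$ of $y$.

**Step 4: exact matching.** By Lemma 7, for all sufficiently large $N$ the functions $\Lambda_N\exp(u_y^{(N)})$ are bounded below by a positive constant, uniformly in $y$. Let $Q_y$ be the probability whose density with respect to $P$ is proportional to this function. It depends continuously on $y$. For large $N$, Lemma 7 also gives
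$$|\pi_n(Q_y)-y|\le r\qquad(y\in\mathbb B).$$
By Lemma 6(i), $\pi_N(Q_y)$ is proportional to $p\exp(u_y^{(N)})$, so it is Markov. By Lemma 8, it is interior to $\mathcal P_N$.

The continuous map $y\mapsto\pi+y-\pi_n(Q_y)$ sends $\mathbb B$ into itself. By Brouwer's theorem it has a fixed point $y$, and there $\pi_n(Q_y)=\pi$. ∎

### 5.3. Completion of the proof

We may assume $\varepsilon<1$. Let $Q_0$ be the law of the set generating the given structure, and put
$$\pi^0=\pi_{n_0}\bigl((1-\varepsilon)Q_0+\varepsilon P\bigr).$$
This law is within $\varepsilon$ of that of $C_{n_0}$, and it is interior to $\mathcal P_{n_0}$ by Lemma 8.

Apply Proposition 9 repeatedly. We obtain integers $n_0<n_1<n_2<\cdots$, with $n_t\in\mathcal N$ for $t\ge1$, and Markov laws $\pi^t$ interior to $\mathcal P_{n_t}$ for $t\ge1$. Random deletion of balls takes $\pi^t$ to $\pi^{t-1}$. These consistent laws define the required composition structure. ∎

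**Remark.** Theorems 1 and 3 do not characterise all sets of sample sizes on which the Markov property forces (d). Our definition also excludes transition probabilities that depend on the number of parts already formed.
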